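\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\clip}[1]{\langle #1\rangle_T}

\title{Covering by translates of a sparse random set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a random subset of size $k=n^\theta$ of an abelian group of order $n$. Green asked whether $100n/k$, or even $1.01n/k$, translates of $A$ typically cover the group, for $\theta=1/2$ and also for smaller $\theta$. We obtain negative answers for sets polynomially smaller than $\sqrt n$. More than $7n/(4k)$ translates are needed whenever $2/5<\theta\le 1/2$, and the constant $7/4$ improves to $\Omega(1/(1-2\theta))$ as $\theta$ approaches $1/2$. Both results come from a fingerprint argument which shows that, simultaneously for all $B$ of the relevant size, the number of representations of a random element as $a+b$ satisfies a one-sided form of Stein's identity.
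\end{abstract}

\section{Introduction}

For a nonempty subset $A$ of a finite abelian group $G$, the \emph{covering number}
\[
\tau(A)=\min\{|B| : A+B=G\}
\]
is the least number of translates of $A$ whose union is $G$. If $|G|=n$ and $|A|=k$, then
\[
\frac nk\le \tau(A)\le (1+\log k)\frac nk .
\]
The lower bound is attained precisely when $A$ tiles $G$. The upper bound comes from choosing the translates greedily, an argument going back to Lorentz \cite{lorentz} and Newman \cite{newman}.

Bollob\'as, Janson and Riordan \cite{bjr} studied where a typical set lies between these bounds. They showed that for fixed $k$ and $n\to\infty$, almost every $k$-set has covering number $(1+o(1))n/k$, whereas large random sets can require the logarithmic factor. The natural way to bound $\tau(A)$ from below is a union bound over $B$, and it breaks down around $k=\sqrt n$. Below this size there are more choices for $B$ than there are for $A$. Green \cite[Problem 39]{green} asked what happens at this point.

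\begin{question}\label{q:green}
Let $p$ be a large prime and let $A\subseteq\mathbb Z/p\mathbb Z$ be a random set of size $\sqrt p$. Is it true that, with high probability, $100\sqrt p$ translates of $A$ cover the group?
\end{question}

Green remarked that the answer is unknown even with $1.01$ in place of $100$, and he raised the corresponding questions for sets of size $p^\theta$ with $\theta<1/2$. Our subject is this sparser regime, in which $B$ has polynomially more elements than $A$. We are not aware of any earlier bound there that improves on $n/k$ by a constant factor. Our first result answers the question with the constant $1.01$ for every $\theta>2/5$.

\begin{thm}\label{thm:twofifths}
Fix $\varepsilon>0$. Let $G$ be an abelian group of order $n$, let $n^{2/5+\varepsilon}\le k\le\sqrt n$, and let $A$ be a uniformly random $k$-subset of $G$. With high probability, every $B\subseteq G$ with $|B|\le 7n/(4k)$ satisfies
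\[
|G\setminus(A+B)|\ge n/200 .
\]
In particular, $\tau(A)>7n/(4k)$.
\end{thm}

The second result shows that every constant fails at some exponent strictly below $1/2$.

\begin{thm}\label{thm:general}
Fix an even integer $h\ge2$ and $\lambda,\varepsilon>0$. Let $G$ be an abelian group of order $n$, suppose that
\begin{equation}\label{eq:range}
n^{h/(2h+1)+\varepsilon}\le k\le\sqrt n,
\end{equation}
and let $A$ be a uniformly random $k$-subset of $G$. With high probability, every $B\subseteq G$ with $|B|\le\lambda n/k$ satisfies
\[
|G\setminus(A+B)|\ge\bigl(e^{-\lambda}-e^{4\lambda}2^{-h-1}-o(1)\bigr)n .
\]
In particular, $\tau(A)>hn/(8k)$.
\end{thm}

The main term is best possible, since $\lambda n/k$ random translates miss about $e^{-\lambda}n$ elements. For $k=n^\theta$ with $2/5<\theta<1/2$, the largest admissible $h$ gives
\[
\tau(A)>\left(\frac{\theta}{8(1-2\theta)}-\frac14\right)\frac nk .
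\]
Taking $h=800$ gives a negative answer to Question \ref{q:green} and to its analogue for every $\theta>800/1601$.

These results do not settle Green's questions for all $\theta$. For $\theta\le2/5$ we have no improvement on the trivial bound. We expect that $\tau(A)$ has order $(n/k)\log k$ for every fixed $0<\theta<1/2$, but we cannot show that $k\tau(A)/n$ is unbounded for any such $\theta$.

\paragraph{The number of representations.}
Write $r(x)$ for the number of pairs $(a,b)\in A\times B$ with $a+b=x$. If $B$ is a random set of size $\lambda n/k$, then the value of $r$ at a random point is approximately a Poisson variable $Z$ with mean $\lambda$. This law is characterised by Stein's identity $\E[Zg(Z-1)]=\lambda\E[g(Z)]$; see Chen \cite{chen}.

The identity cannot be expected for all $B$. For instance, if $B=A+X$, then representations come in pairs, because $a+(a'+x)=a'+(a+x)$. We prove an inequality which allows for such pairs. Given a function $g$ on the non-negative integers, put
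\[
g^-(0)=g(0)\qquad\text{and}\qquad g^-(t)=\min\{g(t),g(t-1)\}\quad\text{for }t\ge1 .
\]

\begin{thm}\label{thm:stein}
Fix an integer $h\ge2$ and $\lambda,\varepsilon>0$. For every abelian group of order $n$ and every $k$ satisfying \eqref{eq:range}, there is a family of \emph{good} sets, containing a $1-o(1)$ proportion of all $k$-subsets, with the following property. Consider a sequence of triples $(G,A,B)$ with $n\to\infty$, in which $A$ is good and $|B|=\lfloor\lambda n/k\rfloor$. Suppose that $r(x)$, for uniformly random $x\in G$, converges in distribution to $Z$. Then $\E[Z^{h+1}]<\infty$, and
\begin{equation}\label{eq:stein}
\E\bigl[Z\,g^-(Z-1)\bigr]\le\lambda\,\E[g(Z)]
\end{equation}
for every rational polynomial $g$ of degree at most $h$ which is non-negative on the non-negative integers. (The expression on the left is read as $0$ when $Z=0$.)
\end{thm}

\paragraph{Structure of the paper.}
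We replace the union bound over $B$ by a union bound over \emph{fingerprints}, which are subsets of $B$ with $o(k/\log n)$ elements. The use of fingerprints originates with Kleitman and Winston \cite{kw} and underlies the container method \cite{bms,st}. It was applied to sumsets by Campos \cite{campos}, and Alon and Pham \cite{alonpham} used randomly sampled fingerprints to study sparse random Cayley graphs.

In our setting the translates given by a fingerprint cover only a vanishing part of $G$. Nevertheless, a random fingerprint $F\subseteq B$ of density $q$ sees a $q^{j}$ proportion of the $j$-fold overlaps between translates. It therefore estimates polynomial statistics of $r$ of degree $h$ along a single translate $a+B$, as long as $q^{h+1}|B|$ is large. This is the origin of \eqref{eq:range}. The same sampling threshold appears in the work of Katz and Trevisan \cite{kt} on locally decodable codes.

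After some preliminaries in Section \ref{sec:prelim}, we show in Section \ref{sec:fingerprints} that no fingerprint distinguishes the elements of $A$ from random elements of $G$. In Section \ref{sec:moments} we bound the moments of $r$ after discarding a few elements of $A$ and a few points of $G$, in the spirit of the deletion method of R\"odl and Ruci\'nski \cite{rr}. Theorem \ref{thm:stein} is proved in Section \ref{sec:stein}. In Section \ref{sec:final} we deduce Theorems \ref{thm:twofifths} and \ref{thm:general} by choosing suitable polynomials.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $[k]=\{1,\dots,k\}$, and $\E_y$ denotes the average over $y\in G$. A \emph{$q$-random subset} contains each element independently with probability $q$. For $T>0$ we write
\[
\clip{t}=\min\{\max\{t,0\},T\}.
\]
This function of $t$ is non-decreasing and $1$-Lipschitz.

Until the end of Section \ref{sec:stein}, the parameters $h\ge2$, $\lambda$ and $\varepsilon$ are fixed, $n$ is large, and \eqref{eq:range} holds. Set
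\[
m=\Bigl\lfloor\frac{\lambda n}{k}\Bigr\rfloor,\qquad
q=\frac{k^2}{n\log^3n},\qquad
R=\frac{2\log n}{q},\qquad
D=\log n,\qquad
\eta_j=(\log n)^{-1/8^j}\quad(0\le j\le h).
\]
Then $k\ge n^{2/5}$ and $km=(1-o(1))\lambda n$. Since $R^{h+1}/m=O(n^hk^{-2h-1}\log^{4h+4}n)$, we also have
\begin{equation}\label{eq:param}
qm\le\frac{\lambda k}{\log^3n},\qquad \frac1q\le R,\qquad R^{h+1}\le n^{-\varepsilon}m .
\end{equation}

\paragraph{Sampling a hypergraph.}
Hypergraphs may have repeated edges. We write $\Delta_t(\mH)$ for the largest number of edges containing a given set of $t$ vertices.

\begin{lem}\label{lem:variance}
Let $\mH$ be an $s$-uniform hypergraph and let $F$ be a $q$-random set of vertices. Then $q^{-s}e(\mH[F])$ has mean $e(\mH)$ and variance at most $2^se(\mH)\max_{1\le t\le s}q^{-t}\Delta_t(\mH)$.
\end{lem}
\begin{proof}
Disjoint edges lie in $F$ independently. Two edges sharing $t\ge1$ vertices both lie in $F$ with probability $q^{2s-t}$, and there are at most $e(\mH)\binom st\Delta_t(\mH)$ such ordered pairs.
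\end{proof}

\paragraph{Intersections of translates.}
Call $A\subseteq G$ \emph{scattered} if $|(A+u)\cap(A+v)|\le D$ for all distinct $u,v\in G$.

\begin{lem}\label{lem:scattered}
A uniformly random $k$-subset of $G$ is scattered with high probability.
\end{lem}
\begin{proof}
If $A$ is not scattered, then for some $z\ne0$ it contains $t=\lceil D/3\rceil$ disjoint pairs of the form $\{x,x+z\}$. As $k^2\le n$, this has probability at most $n\binom nt(k/n)^{2t}\le n/t!=o(1)$.
\end{proof}

The next lemma will isolate the paired representations mentioned in the introduction.

\begin{lem}\label{lem:popular}
Let $A$ be scattered and $|B|=m$. Put $B_z=B\cap(A-z)$ and $P=\{z\in G:|B_z|\ge2\sqrt{Dm}\}$. Then
\[
|P|\le\sqrt{m/D}\qquad\text{and}\qquad\sum_{z\in P}|B_z|\le2m .
\]
\end{lem}
\begin{proof}
Any two of the sets $B_z$ share at most $D$ elements, so every $P'\subseteq P$ satisfies
\[
\sum_{z\in P'}|B_z|\le m+D|P'|^2/2 .
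\]
If $|P'|=\lceil\sqrt{m/D}\rceil$, then the left side is at least $2m$ and the right side is $(3/2+o(1))m$, which is impossible. This proves the first bound, and the second follows by taking $P'=P$.
\end{proof}

\section{Fingerprints}\label{sec:fingerprints}

Let $a_1,\dots,a_k$ be a sequence in $G$. A \emph{fingerprint} is a triple $(J,B_0,F)$, where $J\subseteq[k]$ and $B_0,F\subseteq G$ have at most $k/\log^2n$ elements each. The set $J$ records the elements of the sequence that we keep, $B_0$ is used to discard points with very many representations, and $F$ is a sample. For $0\le i\le k$, let
\[
A_i=\{a_l: l\in J,\ l\le i\}\qquad\text{and}\qquad W_i=G\setminus\bigl(\{a_1,\dots,a_i\}+B_0\bigr).
\]
For $U\subseteq G$, $i\in[k]$, $j\ge0$ and $y\notin A_{i-1}$, define
\[
\Phi_{j,i}(y,U)=\sum_{\substack{b\in U\\ y+b\in W_{i-1}}}\binom{|U\cap(y+b-A_{i-1})|}{j},
\]
and set $\Phi_{j,i}(y,U)=0$ for $y\in A_{i-1}$. Finally, for a polynomial $g(t)=\sum_{j=0}^hc_j\binom tj$, put
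\[
X_{j,i}(y)=\frac{\Phi_{j,i}(y,F)}{q^{j+1}m}\qquad\text{and}\qquad X_{g,i}(y)=\sum_{j=0}^hc_jX_{j,i}(y).
\]
Note that the function $X_{g,i}$ is determined by $g$, the fingerprint and $a_1,\dots,a_{i-1}$.

\begin{definition}\label{def:typical}
The sequence $a_1,\dots,a_k$ is \emph{typical} if
\begin{equation}\label{eq:typical}
\sum_{i>i_0}\clip{X_{g,i}(a_i)}\le\sum_{i>i_0}\E_y\clip{X_{g,i}(y)}+T\eta^{1/3}k
\end{equation}
for every $\eta\in\{\eta_0,\dots,\eta_h\}$, every fingerprint with $|[k]\setminus J|\le\eta k$, and all integers $c_0,\dots,c_h,T,i_0$ with $|c_j|\le\log n$, $1\le T\le\log n$ and $0\le i_0<k$. A $k$-set is \emph{good} if it is scattered and all but at most a $1/n$ proportion of its orderings are typical.
\end{definition}

\begin{lem}\label{lem:good}
A uniformly random $k$-subset of $G$ is good with high probability.
\end{lem}
\begin{proof}
First let $a_1,\dots,a_k$ be independent and uniform. Fix all the parameters in Definition \ref{def:typical}. The terms $\clip{X_{g,i}(a_i)}-\E_y\clip{X_{g,i}(y)}$ are martingale differences bounded by $T$. By Azuma's inequality, \eqref{eq:typical} fails with probability at most $\exp(-\eta^{2/3}k/2)$.

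There are $\exp(O(k/\log n))$ choices for $(B_0,F)$, and $\eta\ge1/\log n$. Hence, for each $\eta$, the number of choices for all the parameters is
\[
\exp\bigl(O(\eta\log(1/\eta)k)\bigr)=\exp\bigl(o(\eta^{2/3}k)\bigr).
\]
It follows that the sequence is atypical with probability at most $1/(2n^2)$.

The $a_i$ are distinct with probability at least $1-k^2/(2n)\ge1/2$. Conditioned on this, they form a uniform ordering of a uniform $k$-set, which is therefore atypical with probability at most $1/n^2$. The lemma follows from Markov's inequality and Lemma \ref{lem:scattered}.
\end{proof}

The rest of the argument is deterministic in $A$. Fix a scattered set $A$, a typical ordering $a_1,\dots,a_k$ of it, and an arbitrary $B\subseteq G$ of size $m$. From now on $F$ is a $q$-random subset of $B$, and $\E_F$ denotes expectation over $F$. By \eqref{eq:param} and Markov's inequality,
\begin{equation}\label{eq:Fsize}
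\Pr\bigl(|F|>k/\log^2n\bigr)\le\lambda/\log n .
\end{equation}
Averaging \eqref{eq:typical} over $F$ gives the form in which we use typicality.

\begin{cor}\label{cor:transfer}
For $\eta,J,B_0,g,T,i_0$ as in Definition \ref{def:typical},
\[
\sum_{i>i_0}\E_F\clip{X_{g,i}(a_i)}\le\sum_{i>i_0}\E_y\E_F\clip{X_{g,i}(y)}+2T\eta^{1/3}k .
\]
\end{cor}

\paragraph{Discarding heavy points.}
We now choose $B_0$ once and for all. For each $x$ with $r(x)\ge R$, consider the $\lceil R\rceil$ representations $x=a_l+b$ with the smallest indices $l$. A $q$-random subset of $B$ misses all the corresponding elements $b$ with probability at most $e^{-qR}=n^{-2}$. Together with \eqref{eq:Fsize}, this gives a set $B_0\subseteq B$ of size at most $k/\log^2n$ which contains one of these elements for every such $x$. Write
\[
N_i(x)=B\cap(x-A_i)\qquad\text{and}\qquad r_i(x)=|N_i(x)| .
\]
Whatever the set $J$ is, we have
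\begin{equation}\label{eq:light}
r_i(x)<R\quad\text{for all }x\in W_i,\qquad\text{and}\qquad|G\setminus W_k|\le k|B_0|=o(n).
\end{equation}

\paragraph{What the sample estimates.}
Define
\[
\varphi_{j,i}(y)=\frac{\Phi_{j,i}(y,B)}m\qquad\text{and}\qquad M_j(i)=\frac1n\sum_{x\in W_i}\binom{r_i(x)}j .
\]
Let $y\notin A_{i-1}$. For each $b\in B$ with $y+b\in W_{i-1}$, call $\{b\}\cup N_{i-1}(y+b)$ the \emph{cluster of $b$}. Here $b\notin N_{i-1}(y+b)$, because $y\notin A_{i-1}$. Let $\mH_{j,i}(y)$ be the hypergraph on $B$ which has, for each such $b$, one edge for every $(j+1)$-subset of the cluster of $b$ that contains $b$. It has $\Phi_{j,i}(y,B)$ edges, and $\Phi_{j,i}(y,F)$ of them lie in $F$. Thus
\begin{equation}\label{eq:unbiased}
\E_FX_{j,i}(y)=\varphi_{j,i}(y)\qquad\text{and}\qquad\E_y\varphi_{j,i}(y)\le M_j(i-1).
\end{equation}

As $A$ is scattered, two distinct elements of $B$ lie together in $N_i(x)$ for at most $D$ points $x$. This has two consequences. First, for fixed $y$ and $i$,
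\begin{equation}\label{eq:codegree}
\text{any two distinct elements of $B$ lie together in at most $D+2\le2D$ clusters.}
\end{equation}
Second, for every $S\subseteq B$,
\begin{equation}\label{eq:double}
\sum_{x:\ |N_i(x)\cap S|\ge2}|N_i(x)\cap S|\le2\sum_x\binom{|N_i(x)\cap S|}2\le D|S|^2 .
\end{equation}

\section{Bounding the moments}\label{sec:moments}

The purpose of this section is to prove the following lemma. It will allow us to ignore large clusters in Section \ref{sec:stein}.

\begin{lem}\label{lem:moments}
There are a constant $C=C(h,\lambda)$ and a set $J\subseteq[k]$ with $|[k]\setminus J|\le\eta_hk$ such that
\[
\sum_{i\in J}\varphi_{j,i}(a_i)\le Ck\quad\text{for }0\le j\le h,\qquad\text{and}\qquad M_j(i)\le C\quad\text{for }0\le j\le h+1,\ 0\le i\le k .
\]
\end{lem}
\begin{proof}
Classify the $j$-sets of representations of a point according to their largest index $l$. Since $W_i\subseteq W_{l-1}$ for $l\le i$, we obtain
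\begin{equation}\label{eq:telescoping}
M_j(i)\le\frac mn\sum_{l\in J}\varphi_{j-1,l}(a_l)\qquad(j\ge1).
\end{equation}
Also $M_0(i)\le1$, so it suffices to prove the first assertion.

We show by induction on $j\le h$ that some $J$ with $|[k]\setminus J|\le\eta_jk$ satisfies $\sum_{i\in J}\varphi_{j',i}(a_i)\le C_jk$ for all $j'\le j$. For $j=0$ take $J=[k]$ and $C_0=1$. Now let $j\ge1$, and let $J$ be the set obtained for $j-1$. By \eqref{eq:telescoping}, $M_j(i)\le\lambda C_{j-1}$ for all $i$. Put
\[
\eta=\eta_{j-1},\qquad T=\lfloor\eta^{-1/4}\rfloor,\qquad\Delta=\lceil qm/\log n\rceil .
\]

\paragraph{A part which the sample detects.}
For $i\in J$, let $\mH'_i$ be a maximal subhypergraph of $\mH_{j,i}(a_i)$ with at most $Tm$ edges and maximum degree at most $\Delta$. Write $t_i=e(\mH_i')/m\le T$.

By \eqref{eq:light} and \eqref{eq:codegree}, we have $\Delta_t(\mH_i')\le2DR^{j+1-t}$ for $2\le t\le j+1$. Lemma \ref{lem:variance} and \eqref{eq:param} show that $e(\mH_i'[F])/(q^{j+1}m)$ has mean $t_i$ and variance at most
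\[
\frac{2^{j+1}T}{m}\max\{\Delta/q,\ 2DR^{j+1}\}=O(T/\log n)=o(1).
\]
This variable is at most $X_{j,i}(a_i)$, so $\E_F\clip{X_{j,i}(a_i)}\ge t_i-o(1)$. Apply Corollary \ref{cor:transfer} with $g(t)=\binom tj$ and $i_0=0$. By \eqref{eq:unbiased}, and because $T\eta^{1/3}=o(1)$, we get
\begin{equation}\label{eq:sumti}
\sum_{i\in J}t_i\le\sum_{i\in[k]}M_j(i-1)+o(k)\le(\lambda C_{j-1}+1)k .
\end{equation}
In particular, the set $J'=\{i\in J:t_i<T\}$ satisfies
\[
|[k]\setminus J'|\le\eta k+O(k/T)\le\eta^{1/8}k=\eta_jk .
\]

\paragraph{The remaining edges.}
Fix $i\in J'$, and let $S$ be the set of vertices of degree $\Delta$ in $\mH_i'$. Then $|S|\le(j+1)Tm/\Delta=O(TR)$. By maximality, every edge of $\mH_{j,i}(a_i)$ outside $\mH_i'$ meets $S$. We count such edges according to the cluster from which they come.
\begin{itemize}
\item The clusters of elements $b\in S$ give at most $|S|R^j=O(TR^{j+1})$ edges.
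\item Among the other clusters, those with $|N_{i-1}(a_i+b)\cap S|\ge2$ give at most $D|S|^2R^{j-1}=O(DT^2R^{j+1})$ edges meeting $S$, by \eqref{eq:double}.
\item Each remaining cluster contains at most one vertex of $S$, and so gives at most $\binom{r_{i-1}(a_i+b)}{j-1}$ edges meeting $S$. The total is at most $m\varphi_{j-1,i}(a_i)$.
\end{itemize}
The first two counts are $o(m)$ by \eqref{eq:param}. Therefore
\[
\varphi_{j,i}(a_i)\le t_i+\varphi_{j-1,i}(a_i)+o(1).
\]
Summing over $i\in J'$ and using \eqref{eq:sumti} gives
\[
\sum_{i\in J'}\varphi_{j,i}(a_i)\le\bigl((\lambda+1)C_{j-1}+2\bigr)k .
\]
So far all quantities have been defined with respect to $J$. Replacing $J$ by $J'$ does not change the sets $W_i$ and can only shrink the sets $A_i$, so none of the numbers $\varphi_{j',i}(a_i)$ increases. This completes the induction.
\end{proof}

Fix $J$ as in Lemma \ref{lem:moments}, and let
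\[
E=(G\setminus W_k)\cup\bigl(\{a_l:l\notin J\}+B\bigr).
\]
By \eqref{eq:light} we have $|E|\le o(n)+\eta_hkm=o(n)$. The discarded elements and points play no role outside $E$. In particular, $r(x)=r_k(x)$ for $x\notin E$.

\section{Proof of Theorem \ref{thm:stein}}\label{sec:stein}

Let $g$ be as in Theorem \ref{thm:stein}. After scaling, we may assume that $g(t)=\sum_{j\le h}c_j\binom tj$ with integers $c_j$. Since $g(t)\ge0$ for large integers $t$, we have $c_h\ge0$. Fix integers $K\ge1$ and $L\ge\max\{K,2h+2\}$, and put $T=1+\max_{0\le t\le K}g(t)$.

In this section, constants implied by $O(\cdot)$ depend only on $g$, $h$ and $\lambda$. The $o(1)$ terms may also depend on $K$, $L$ and the parameter $\sigma$ below, but they are uniform in $A$, its ordering and $B$.

\begin{lem}\label{lem:main}
For every $0\le i_0<k$,
\[
\frac1m\sum_{\substack{i\in J\\ i>i_0}}\ \sum_{\substack{x\in(a_i+B)\cap W_{i-1}\\ r_{i-1}(x)\le K}}g^-(r_{i-1}(x))
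\ \le\ \frac1n\sum_{i>i_0}\ \sum_{\substack{x\in W_{i-1}\\ r_{i-1}(x)\le L}}g(r_{i-1}(x))+O(k/L)+o(k).
\]
\end{lem}
\begin{proof}
We compare the two sides with the two sides of Corollary \ref{cor:transfer}, applied with $\eta=\eta_h$. The error term in that corollary is $o(k)$.

\paragraph{Special elements.}
Let $P$ and $B_z$ be as in Lemma \ref{lem:popular}, and define
\[
S(y)=\{b'\in B:y-b'\in P\}.
\]
Then $|S(y)|\le|P|\le\sqrt{m/D}$ for every $y$, and
\begin{equation}\label{eq:special}
\sum_{a\in A}|S(a)|=\sum_{z\in P}|B_z|\le2m,\qquad\E_y|S(y)|=\frac{|P|m}n\le\frac{m^{3/2}}n .
\end{equation}
Since $qm=o(k)$ and $k\sqrt m=o(n)$, the average of $q|S(y)|$ is $o(1)$, both over $y\in A$ and over $y\in G$. Note that $q|S(y)|$ bounds the probability that $F$ meets $S(y)$.

If $b'\in N_{i-1}(y+b)$, then $b\in B_{y-b'}$. Hence, for given $y$ and $i$, an element $b'\notin S(y)$ lies in at most $2\sqrt{Dm}+1$ clusters.

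\paragraph{Small clusters.}
For $y\notin A_{i-1}$, call $b\in B$ \emph{small} if $y+b\in W_{i-1}$ and $r_{i-1}(y+b)\le L$. Split
\[
X_{j,i}(y)=X^{\rm s}_{j,i}(y)+X^{\ell}_{j,i}(y),
\]
where the first term collects the edges that come from clusters of small $b$. Let $X^{\rm s}_{g,i}=\sum_jc_jX^{\rm s}_{j,i}$, and let $Y_i(y)$ be obtained from $X^{\rm s}_{g,i}(y)$ by replacing $F$ with $F\setminus S(y)$. Its mean is
\[
\psi_i(y)=\frac1m\sum_{\substack{b\text{ small}\\ b\notin S(y)}}g\bigl(|N_{i-1}(y+b)\setminus S(y)|\bigr)\ge0 .
\]
For $y\in A_{i-1}$ we take all these quantities to be $0$.

For each $j$, the hypergraph sampled by $Y_i(y)$ has at most $2^Lm$ edges and maximum degree at most $2^L(2\sqrt{Dm}+1)$. By \eqref{eq:codegree}, it also has $\Delta_t\le2^{L+1}D$ for $t\ge2$. Lemma \ref{lem:variance} bounds the variance of $Y_i(y)$ by a constant depending on $L$, $g$ and $h$, multiplied by
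\[
\frac{\sqrt D}{q\sqrt m}+\frac{D}{q^{h+1}m}.
\]
This is $o(1)$ by \eqref{eq:param}, which in particular gives $q^{-3}\le m$. Moreover, $Y_i(y)=X^{\rm s}_{g,i}(y)$ unless $F$ meets $S(y)$. Consequently,
\begin{equation}\label{eq:small}
\bigl|\E_F\clip{X^{\rm s}_{g,i}(y)}-\clip{\psi_i(y)}\bigr|\le Tq|S(y)|+o(1).
\end{equation}

\paragraph{Large clusters.}
For $t>L$ and $j\le h$ we have $\binom tj\le\frac{2h+2}L\binom t{j+1}$. Therefore
\begin{equation}\label{eq:large}
\E_FX^\ell_{j,i}(y)\le\frac{2h+2}L\,\varphi_{j+1,i}(y)\qquad(0\le j\le h).
\end{equation}

\paragraph{Elements of $A$.}
Let $i\in J$. As $c_h\ge0$, we have
\[
\clip{X_{g,i}(a_i)}\ge\clip{X^{\rm s}_{g,i}(a_i)}-\sum_{j<h}|c_j|X^\ell_{j,i}(a_i).
\]
By \eqref{eq:large} and Lemma \ref{lem:moments}, the subtracted terms have total expectation $O(k/L)$ when summed over $i\in J$. Together with \eqref{eq:small}, this gives
\[
\sum_{i>i_0}\E_F\clip{X_{g,i}(a_i)}\ge\sum_{i\in J,\ i>i_0}\clip{\psi_i(a_i)}-O(k/L)-o(k).
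\]
Call a pair $(i,b)$ \emph{exceptional} if $b\in S(a_i)$ or $|N_{i-1}(a_i+b)\cap S(a_i)|\ge2$. By \eqref{eq:double} and \eqref{eq:special}, the number of exceptional pairs is at most
\[
\sum_{a\in A}\bigl(|S(a)|+D|S(a)|^2\bigr)\le2m+2m\sqrt{Dm}=o(km),
\]
where we used $k\ge n^{2/5}$.

Suppose that $(i,b)$ is not exceptional, and that $x=a_i+b$ lies in $W_{i-1}$ and has $r_{i-1}(x)\le K$. Removing $S(a_i)$ deletes at most one element of $N_{i-1}(x)$, so $b$ contributes at least $g^-(r_{i-1}(x))/m$ to $\psi_i(a_i)$. For each $i$, the sum of these lower bounds is at most $T$, and so it is also a lower bound for $\clip{\psi_i(a_i)}$. It follows that $\sum_{i>i_0}\E_F\clip{X_{g,i}(a_i)}$ is at least the left side of the lemma minus $O(k/L)+o(k)$.

\paragraph{Random elements of $G$.}
We have
\[
\clip{X_{g,i}(y)}\le\clip{X^{\rm s}_{g,i}(y)}+\sum_{j\le h}|c_j|X^\ell_{j,i}(y).
\]
By \eqref{eq:small}, \eqref{eq:large}, \eqref{eq:unbiased} and Lemma \ref{lem:moments},
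\[
\E_y\E_F\clip{X_{g,i}(y)}\le\E_y\psi_i(y)+O(1/L)+o(1).
\]
If $N_{i-1}(y+b)$ contains some $b'\in S(y)$, then $z=y-b'$ lies in $P$ and $b\in B_z$. Hence there are at most $m\sum_{z\in P}|B_z|\le2m^2=o(nm)$ such pairs $(y,b)$. For all other pairs, removing $S(y)$ has no effect on $N_{i-1}(y+b)$. Thus
\[
\E_y\psi_i(y)\le\frac1n\sum_{x\in W_{i-1},\ r_{i-1}(x)\le L}g(r_{i-1}(x))+o(1).
\]
The lemma now follows from Corollary \ref{cor:transfer}.
\end{proof}

It remains to remove the dependence on the ordering.

\begin{proof}[Proof of Theorem \ref{thm:stein}]
We use the good sets of Definition \ref{def:typical}, which form a $1-o(1)$ proportion by Lemma \ref{lem:good}. Consider a sequence of triples as in the theorem. Lemma \ref{lem:moments} shows that $\frac1n\sum_{x\notin E}r(x)^{h+1}=O(1)$. Since $|E|=o(n)$, we obtain $\E[Z^{h+1}]<\infty$.

Fix $0<\sigma<1$ and let $i_0=k-\lceil\sigma k\rceil$. For a typical ordering, put $V=\{a_i:i>i_0\}+B$, so that $|V|\le(\sigma\lambda+o(1))n$.

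Let $x\in V\setminus E$ satisfy $r(x)\le K$, and let $i$ be the largest index in a representation of $x$. Then $i\in J$, $i>i_0$, $x\in W_{i-1}$ and $r_{i-1}(x)=r(x)-1$. As $|E|/m=o(k)$, the left side of Lemma \ref{lem:main} is at least
\[
\frac1m\sum_{x\in V,\ r(x)\le K}g^-(r(x)-1)-o(k).
\]
On the right side, $r_{i-1}(x)=r(x)$ whenever $i>i_0$ and $x\notin V\cup E$. For the other points, we use $g(t)=O((1+t)^h)$, H\"older's inequality and Lemma \ref{lem:moments} to get
\[
\frac1n\sum_{x\in W_{i-1}\cap(V\cup E)}g(r_{i-1}(x))=O\Bigl(\bigl(|V\cup E|/n\bigr)^{1/(h+1)}\Bigr)\le O\bigl(\sigma^{1/(h+1)}\bigr)+o(1).
\]
Multiplying the inequality of Lemma \ref{lem:main} by $m/n\le\lambda/k$, we find that every typical ordering satisfies
\[
\frac1n\sum_{x\in V,\ r(x)\le K}g^-(r(x)-1)\le\sigma\lambda\Bigl(\frac1n\sum_{x:\ r(x)\le L}g(r(x))+O\bigl(\sigma^{1/(h+1)}\bigr)\Bigr)+O(1/L)+o(1).
\]
Only the set $V$ here depends on the ordering, and the left side is always at most $T$. Since $A$ is good, we may average over all orderings at the cost of another $o(1)$. In a uniformly random ordering, a point with $r(x)\le K$ lies in $V$ with probability $1-(1-\sigma)^{r(x)}+o(1)$. Letting $n\to\infty$ and then $L\to\infty$ gives
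\[
\E\Bigl[\frac{1-(1-\sigma)^Z}{\sigma}\,g^-(Z-1)\,\mathbf 1_{1\le Z\le K}\Bigr]\le\lambda\,\E[g(Z)]+O\bigl(\sigma^{1/(h+1)}\bigr).
\]
Now let $\sigma\to0$ and then $K\to\infty$ to obtain \eqref{eq:stein}.
\end{proof}

\section{Uncovered points}\label{sec:final}

Both remaining theorems reduce to a lower bound on $\Pr(Z=0)$. Indeed, suppose that along some sequence with $n\to\infty$ there are good sets $A$, and sets $B$ of size at most $\lambda n/k$, with $|G\setminus(A+B)|\le\beta n$. We may enlarge $B$ to have size $\lfloor\lambda n/k\rfloor$. The mean of $r(x)$ is at most $\lambda$, so $r(x)$ converges in distribution along a subsequence. The limit $Z$ satisfies the conclusions of Theorem \ref{thm:stein}, and $\Pr(Z=0)\le\beta$.

\begin{proof}[Proof of Theorem \ref{thm:twofifths}]
Take $h=2$, $\lambda=7/4$ and $g(t)=2(t-3)^2+5$. The first few values are as follows.
\[
\begin{array}{c|ccccccc}
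t&0&1&2&3&4&5&6\\ \hline
g(t)&23&13&7&5&7&13&23\\
t\,g^-(t-1)&0&23&26&21&20&25&42\\
4t\,g^-(t-1)-7g(t)&-161&1&55&49&31&9&7
\end{array}
\]
For $t\ge7$ we have $g^-(t-1)=g(t-2)$ and $3g(t-2)-g(t)=4t^2-48t+142>0$. Hence
\[
4t\,g^-(t-1)-7g(t)\ge\tfrac73\,g(t)\ge1\qquad(t\ge7).
\]
Inequality \eqref{eq:stein} now gives $\Pr(Z\ge1)\le161\Pr(Z=0)$. Thus $\Pr(Z=0)\ge1/162>1/200$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first bound the binomial moments $b_j=\E\binom Zj$. Applying \eqref{eq:stein} with $g(t)=\binom tj$ gives $b_1\le\lambda$ and
\[
\E\Bigl[Z\binom{Z-2}j\mathbf 1_{Z\ge2}\Bigr]\le\lambda b_j\qquad(0\le j\le h).
\]
For $j\ge1$ and $t\ge2$ we have $(j+1)\binom t{j+1}=t\binom{t-2}j+t\binom{t-2}{j-1}$, and the left side vanishes for $t\le1$. Therefore
\[
(j+1)b_{j+1}\le\lambda(b_j+b_{j-1})\qquad(1\le j\le h).
\]
The Taylor coefficients of $\exp(\lambda z+\lambda z^2/2)$ begin with $1,\lambda$ and satisfy this recurrence with equality. They thus dominate $b_0,\dots,b_{h+1}$, and evaluating at $z=2$ yields
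\begin{equation}\label{eq:tail}
b_{h+1}\le e^{4\lambda}2^{-h-1}.
\end{equation}

Next, let $f(u)=\E(1-u)^Z$ for $0\le u\le1$. This function is continuously differentiable, with $f(0)=1$ and $f(1)=\Pr(Z=0)$. For rational $u\in[0,1]$, consider the polynomial
\[
g(t)=\sum_{j=0}^h\binom tj(-u)^j .
\]
Since $h$ is even, Taylor's theorem gives
\[
(1-u)^t\le g(t)\le(1-u)^t+\binom t{h+1}
\]
for all integers $t\ge0$. In particular, $g$ is non-negative there and $g^-(t)\ge(1-u)^t$. By \eqref{eq:stein},
\[
-f'(u)=\E\bigl[Z(1-u)^{Z-1}\bigr]\le\lambda\bigl(f(u)+b_{h+1}\bigr).
\]
By continuity this holds for all $u\in[0,1]$, so $e^{\lambda u}(f(u)+b_{h+1})$ is non-decreasing. Comparing $u=0$ with $u=1$ and using \eqref{eq:tail}, we conclude that
\[
\Pr(Z=0)\ge e^{-\lambda}-b_{h+1}\ge e^{-\lambda}-e^{4\lambda}2^{-h-1}.
\]
This proves the first assertion. For $\lambda=h/8$ the last expression is at least $e^{-\lambda}/2$, because $8\log2>5$. Hence $\tau(A)>hn/(8k)$ with high probability.
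\end{proof}

\end{document}
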